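\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{equivalent}{enumerate}{1}
\setlist[equivalent,1]{label=\textup{(\arabic*)}}
\newlist{sublemma}{enumerate}{1}
\setlist[sublemma,1]{label=\textup{(\alph*)}}

\newcommand{\w}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\conc}{{}^\frown}
\newcommand{\force}{\Vdash}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
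\newcommand{\XXX}{\mathbb{X}}
\newcommand{\OOO}{\mathbb{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\CCC}{\mathcal{C}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\title{A level-by-level Glimm--Effros dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countable ordinal $\alpha\ge 1$, we characterise the Borel equivalence relations that have a countable separating family of invariant $\bSigma^0_\alpha$ sets, using explicit obstructions indexed by well-founded trees. No countable set of obstructions suffices, though a single one does for orbit equivalence relations. The dichotomy implies Friedman's Borel diagonalisation theorem, and so cannot be proved in Zermelo set theory with choice.
\end{abstract}

\maketitle

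\section{Introduction}

Let $E$ be an equivalence relation on a Polish space~$X$. A \emph{separating family} for~$E$ is a collection of $E$-invariant sets such that whenever $x$ and~$y$ are inequivalent, some set in the collection contains exactly one of them. The theory of Borel equivalence relations rests on the \emph{Glimm--Effros dichotomy}:

\begin{theorem}[Harrington, Kechris, Louveau, \cite{HKL}] \label{thm:HKL}
For any Borel equivalence relation~$E$ on a Polish space, exactly one of the following holds:
\begin{equivalent}
\item $E$ has a countable separating family of Borel sets.
\item There is a continuous embedding of $E_0$ into~$E$.
\end{equivalent}
\end{theorem}

This theorem says when complete invariants exist, but not how complicated they must be. The corresponding question for the $\mathbb{G}_0$ dichotomy of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} has been studied at length. Lecomte and Zelen\'y \cite{LZ} found a least graph with no countable $\bSigma^0_\alpha$ colouring for $\alpha\le 3$. Greenberg, Lecomte, Turetsky and Zelen\'y \cite{GLTZ} proved a weak dichotomy for all~$\alpha$, in which the homomorphisms need not be continuous. Lecomte \cite{Lecomte} studied the related problem for $2$-colourings, mainly at the first level. The model for all of these results is the theorem of Louveau and Saint Raymond \cite{LSR} on separating two analytic sets by a $\bPi^0_\alpha$ set.

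In this paper we prove a version of Theorem~\ref{thm:HKL} for every level of the Borel hierarchy, with continuous maps. Fix a countable ordinal $\alpha\ge 1$. To each well-founded tree~$T$ on~$\w$ we associate a closed subset $\XXX_T$ of Baire space and two analytic relations $R_T$ and~$N_T$ on~$\XXX_T$ (Definition~\ref{def:obstruction}).

\begin{theorem} \label{thm:main}
Let $1\le\alpha<\w_1$. For any Borel equivalence relation~$E$ on a Polish space~$X$, exactly one of the following holds:
\begin{equivalent}
\item $E$ has a countable separating family of $\bSigma^0_\alpha$ sets.
\item For some well-founded tree~$T$, there is a continuous $f\colon \XXX_T\to X$ that maps the pairs in~$R_T$ to $E$-equivalent pairs, and the pairs in~$N_T$ to $E$-inequivalent pairs.
\end{equivalent}
\end{theorem}

Condition (1) says that $E$ has $\bSigma^0_\alpha$-measurable complete invariants in a second countable $T_0$ space. It follows from the existence of a $\bSigma^0_\alpha$-measurable reduction of~$E$ to equality on~$2^\w$, and it implies the existence of a $\bSigma^0_{\alpha+1}$-measurable one. Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}, which applies to $\bPi^0_\alpha$ sets closed under any finitary analytic operation, such as subgroups, ideals and convex sets.

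Theorem~\ref{thm:main} differs from Theorem~\ref{thm:HKL} in two respects, and we show that neither can be avoided. The first is the number of obstructions.

\begin{theorem} \label{thm:basis}
Let $1\le\alpha<\w_1$.
\begin{sublemma}
\item For Borel orbit equivalence relations of continuous Polish group actions, a single tree suffices in Theorem~\ref{thm:main}.
\item In general, a fixed set of $\mathfrak d$ many trees suffices.
\item No countable family of analytic obstructions, of this or any other form, suffices.
\end{sublemma}
\end{theorem}

Here $\mathfrak d$ is the dominating number; the precise meaning of (c) is given in Proposition~\ref{prop:no_countable_basis}. The second difference is in the proof. Theorem~\ref{thm:HKL} is proved by effective descriptive set theory, whereas our proof at level~$\alpha$ uses about~$\alpha$ iterations of the power set operation.

\begin{theorem} \label{thm:strength}
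In second-order arithmetic with countable choice, Theorem~\ref{thm:main} implies Friedman's diagonalisation theorem for Borel equivalence relations. This is so even if Theorem~\ref{thm:main} is restricted to smooth equivalence relations.
\end{theorem}

Friedman \cite{Friedman} showed that his theorem requires uncountably many iterations of the power set operation. Thus the same is true of Theorem~\ref{thm:main}; in particular, it is not provable in Zermelo set theory with choice.

The difficulty in Theorem~\ref{thm:main} is that saturating a set destroys its Borel class, while passing to a $\bPi^0_\alpha$ superset destroys invariance. For group actions, Vaught's transform \cite{Vaught} resolves this. In general we alternate the two operations transfinitely. There is no reason for such a process to stop at a countable stage, but it does stop if we run it in a collapse extension, using only Borel codes from the ground model. This use of ground-model codes goes back to Stern \cite{Stern}. Our hulls are modelled on closures in Louveau's topologies \cite{Louveau}, with ordinal definable sets in place of $\Sigma^1_1$ sets, as in Kanovei's work \cite{Kanovei}.

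The obstructions record the possible histories of this process. The way in which they return to earlier stages with decreasing ordinals is inspired by Ash's $\alpha$-systems \cite{Ash} and by the representation theorem of Debs and Saint Raymond \cite{DSR}. To show that they are obstructions we use an untagging lemma, in the spirit of Steel \cite{Steel}, M\'atrai \cite{Matrai} and \cite{GLTZ}. We need no true stage machinery, and limit ordinals need no special treatment.

In Section~\ref{sec:obstructions} we define the obstructions and prove the untagging lemma. In Section~\ref{sec:dichotomy} we prove the dichotomy, and Theorem~\ref{thm:basis}(a). The rest of Theorem~\ref{thm:basis} is proved in Section~\ref{sec:basis}, and Theorem~\ref{thm:strength} in Section~\ref{sec:strength}. Section~\ref{sec:questions} lists the problems that we leave open. For classical descriptive set theory we refer to \cite{Kechris}.

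\section{The obstructions} \label{sec:obstructions}

Fix a countable ordinal $\alpha\ge1$ and a natural number $k\ge 1$. For equivalence relations, only $k=1$ is needed.

\begin{definition} \label{def:structure}
A \emph{structure} is a triple $(X,R,N)$, where $X$ is Polish, and $R\subseteq X^{k+1}$ and $N\subseteq X^2$ are analytic. For $S\subseteq X$ we let
\[
R[S]=\{x_0 : (\exists x_1,\dots,x_k\in S)\ (x_0,\dots,x_k)\in R\}.
\]
We say that $S$ is \emph{$R$-closed} if $R[S]\subseteq S$, and that $S$ \emph{distinguishes} a pair $(x,y)$ if it contains exactly one of $x$ and~$y$.

The structure is \emph{$\alpha$-separated} if there is a countable family of $R$-closed $\bPi^0_\alpha$ sets such that each pair in~$N$ is distinguished by a set in the family. It is \emph{reflexive} if $R$ contains all constant tuples. A \emph{homomorphism} from $(X,R,N)$ to $(X',R',N')$ is a map $X\to X'$ that sends $R$ into~$R'$ and $N$ into~$N'$, coordinatewise.
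\end{definition}

We identify a Borel equivalence relation~$E$ on~$X$ with the structure $(X,E,X^2\setminus E)$. Since the complement of an invariant set is invariant, this structure is $\alpha$-separated if and only if (1) of Theorem~\ref{thm:main} holds. By taking preimages, we see that a structure with a continuous homomorphism to an $\alpha$-separated structure is itself $\alpha$-separated.

\subsection{The space}

We first define a countable set of \emph{nodes}. A node is either a \emph{main node}, with coordinates $0,1$, or a \emph{rule node}, with coordinates $0,\dots,k$. A \emph{port} is a pair $(t,i)$, where $i$ is a coordinate of the node~$t$. Each node is either a \emph{root} or a \emph{child} of an earlier node of the same type. A port has at most one \emph{predecessor}, which is another port. It also carries:
\begin{itemize}
\item \emph{tags}, which are pairs $(q,\gamma)$, where $q$ is a port and $1\le\gamma\le\alpha$; and
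\item \emph{claims}, which are finite sequences $\tau=\seq{q,u_1,\dots,u_n}$, where $n\ge 0$, the $u_i$ are nodes, and $q$ is a port of a main node, called the \emph{source} of~$\tau$.
\end{itemize}

Informally, a main node is an approximation to a pair in~$N$, a rule node is an approximation to a tuple in~$R$, and a port is an approximation to one point of the pair or tuple. A tag $(q,\gamma)$ on~$p$ says that $\bPi^0_\gamma$ facts pass from $q$ to~$p$. A claim on~$p$ says that membership in $R$-closed $\bPi^0_\alpha$ sets passes from the source of the claim to~$p$.

\begin{definition} \label{def:nodes}
The nodes are the formal terms generated by the following rules.
\begin{enumerate}[label=\textup{(N\arabic*)},start=0]
\item There is a main root $\circ$. Its ports have no predecessors.

\item Each node~$s$ has a child $u=\mathsf{next}(s)$. The predecessor of $(u,i)$ is $(s,i)$.

\item Suppose that a port~$p$ has a tag $(q,\gamma)$, where $q=(s,j)$, and that $\delta<\gamma$. Then $s$ has a child $u=\mathsf{back}(p,q,\gamma,\delta)$. The predecessor of $(u,j)$ is~$p$, and if $\delta>0$ then $(u,j)$ has the tag $(p,\delta)$. For $i\ne j$, the predecessor of $(u,i)$ is $(s,i)$.

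\item Suppose that a port~$p$ has a claim~$\tau$, and that $\delta<\alpha$. Then there is a rule root $u=\mathsf{step}(p,\tau,\delta)$. The predecessor of $(u,0)$ is~$p$, and if $\delta>0$ then $(u,0)$ has the tag $(p,\delta)$. For $1\le i\le k$, the port $(u,i)$ has no predecessor, and has the claim $\tau\conc u$.

\item For $p,\tau,\delta$ as in (N3), there is also a rule root $u=\mathsf{end}(p,\tau,\delta)$. The port $(u,0)$ is as in (N3). For $1\le i\le k$, the port $(u,i)$ has the predecessor~$q$ and the tag $(q,\alpha)$, where $q$ is the source of~$\tau$.
\end{enumerate}
In addition, if $u$ is a child of~$s$, then $(u,i)$ inherits all tags and claims of $(s,i)$; and if $s$ is a main node and $e\in\{0,1\}$, then $(s,1-e)$ has the claim $\seq{(s,e)}$. There are no other tags or claims.
\end{definition}

The \emph{ancestors} of a port are its predecessor, the predecessor of that, and so on; there are finitely many.

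\begin{lemma} \label{lem:ancestors}
If $p$ has a tag $(q,\gamma)$, then $q$ is an ancestor of~$p$. If $u$ is a child of~$s$, then $(s,i)$ is an ancestor of $(u,i)$.
\end{lemma}

\begin{proof}
We prove both statements by induction on terms. The second needs checking only for the coordinate~$j$ in (N2). There, $(s,j)$ is an ancestor of~$p$ by induction, and $p$ is the predecessor of $(u,j)$. For the first, a new tag always names the predecessor of its port, and inherited tags are handled by the second statement.
\end{proof}

We fix an identification of the set of all nodes and ports with~$\w$. Claims are then elements of $\w^{<\w}$.

\begin{definition} \label{def:obstruction}
Let $T\subseteq\w^{<\w}$ be a well-founded tree. The \emph{$T$-nodes} are the nodes generated by (N0)--(N4) when (N4) is only allowed for $\tau\notin T$. Their ports are the \emph{$T$-ports}.

We let $\XXX_T$ be the space of sequences $(p_n)$ of $T$-ports such that $p_0$ has no predecessor and each $p_n$ is the predecessor of~$p_{n+1}$. For a $T$-port~$p$, we let $[p]$ be the clopen set of sequences in $\XXX_T$ that pass through~$p$.

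A \emph{run} is a sequence $b=(t_n)$ of $T$-nodes such that $t_0$ is a root and each $t_{n+1}$ is a child of~$t_n$. For a coordinate~$i$ of these nodes, we let $b(i)$ be the unique element of $\XXX_T$ that passes through all the ports $(t_n,i)$; it exists by Lemma~\ref{lem:ancestors}. We let
\begin{align*}
R_T &= \{(b(0),\dots,b(k)) : b \text{ is a run of rule nodes}\},\\
N_T &= \{(b(0),b(1)) : b \text{ is a run of main nodes}\},
\end{align*}
and $\OOO_T=(\XXX_T,R_T,N_T)$.
\end{definition}

The runs form a closed subset of Baire space, and $b(i)$ depends continuously on~$b$, so $\OOO_T$ is a structure. By (N1), every $T$-node lies on a run. Note that if $T\subseteq T'$ then every $T'$-node is a $T$-node, so the inclusion map is a continuous homomorphism from $\OOO_{T'}$ to~$\OOO_T$.

\subsection{The forcing relation}

For the rest of this section we fix~$T$, and all nodes are $T$-nodes. An \emph{extension} of a port $(t,i)$ is a port $(t',i)$, where $t'$ is obtained from~$t$ by passing to a child zero or more times. An extension of~$p$ has all the tags and claims of~$p$.

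\begin{definition}
For a port $p=(t,i)$ and $A\subseteq\XXX_T$, we say that $p$ \emph{forces}~$A$, and write $p\force A$, if $b(i)\in A$ for comeagre many runs~$b$ through~$t$.
\end{definition}

If $p$ forces~$A$, then so does every extension of~$p$. By the Baire category theorem, no port forces two disjoint sets.

\begin{lemma} \label{lem:witness}
Let $\gamma\ge1$, let $A\subseteq \XXX_T$ be $\bPi^0_\gamma$, and suppose that $p$ does not force~$A$. Then there are an extension $p'$ of~$p$, an ordinal $\delta<\gamma$, and a set $A'$ disjoint from~$A$, such that either:
\begin{itemize}
\item $\delta=0$ and $A'=[p']$; or
\item $\delta>0$, $A'$ is $\bPi^0_\delta$, and $p'\force A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p=(t,i)$. If $\gamma=1$, take a run~$b$ through~$t$ with $b(i)\notin A$, and let $p'=(t',i)$ for $t'$ sufficiently far along~$b$. If $\gamma>1$, the complement of~$A$ is a countable union of sets, each of which is $\bPi^0_\delta$ for some $\delta$ with $1\le\delta<\gamma$. For one of these sets~$A'$, the set of runs~$b$ through~$t$ with $b(i)\in A'$ is nonmeagre. Being Borel, it is comeagre among the runs through some node~$t'$ at or beyond~$t$; let $p'=(t',i)$.
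\end{proof}

\subsection{Untagging lemma}

\begin{lemma} \label{lem:untagging}
Suppose that $p$ has the tag $(q,\gamma)$, that $A$ is $\bPi^0_\gamma$, and that $q\force A$. Then $p\force A$.
\end{lemma}

\begin{proof}
By induction on~$\gamma$. Suppose that $p$ does not force~$A$, and take $p'$, $\delta$ and~$A'$ from Lemma~\ref{lem:witness}. The port $p'$ has the tag $(q,\gamma)$. Write $q=(s,j)$, and let $q'=(\mathsf{back}(p',q,\gamma,\delta),j)$. This is an extension of~$q$, so $q'\force A$.

We claim that also $q'\force A'$, which is a contradiction. If $\delta=0$, this holds because $p'$ is the predecessor of~$q'$. If $\delta>0$, it holds by induction, because $q'$ has the tag $(p',\delta)$.
\end{proof}

For $\tau\notin T$ we let $\rk(\tau)=0$, and for $\tau\in T$ we let $\rk(\tau)=\sup_n(\rk(\tau\conc n)+1)$. We write $\rk(T)$ for the rank of the empty sequence. The following proposition is stated for a sequence of sets, rather than for one closed set, for the sake of Sections \ref{sec:basis} and~\ref{sec:strength}.

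\begin{proposition} \label{prop:claims}
Let $C_\nu$, for $\nu\le\rk(T)+1$, be $\bPi^0_\alpha$ subsets of $\XXX_T$ such that $R_T[C_\mu]\subseteq C_\nu$ whenever $\mu<\nu$. Suppose that $p$ has a claim~$\tau$ with source~$q$, and that $q\force C_0$. Then $p\force C_{\rk(\tau)+1}$.
\end{proposition}

\begin{proof}
By induction on $\rk(\tau)$. Suppose not, and apply Lemma~\ref{lem:witness} to $p$ and $C_{\rk(\tau)+1}$, obtaining $p'$, $\delta<\alpha$ and~$A'$. Let $u=\mathsf{end}(p',\tau,\delta)$ if $\tau\notin T$, and $u=\mathsf{step}(p',\tau,\delta)$ if $\tau\in T$. In both cases $u$ is a $T$-node. The port $(u,0)$ has the predecessor~$p'$, and it has the tag $(p',\delta)$ if $\delta>0$. So by Lemma~\ref{lem:untagging}, $(u,0)\force A'$.

There is some $\mu\le\rk(\tau)$ such that $(u,i)\force C_\mu$ for $1\le i\le k$. For if $\tau\notin T$, these ports have the tag $(q,\alpha)$, and Lemma~\ref{lem:untagging} gives $\mu=0$. If $\tau\in T$, they have the claim $\tau\conc u$, and induction gives $\mu=\rk(\tau\conc u)+1$.

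Hence, for comeagre many runs~$b$ through~$u$, the point $b(0)$ lies both in~$A'$ and in $R_T[C_\mu]\subseteq C_{\rk(\tau)+1}$. But these sets are disjoint.
\end{proof}

\begin{corollary} \label{cor:ergodic}
If $C\subseteq\XXX_T$ is $\bPi^0_\alpha$ and $R_T$-closed, then for comeagre many runs~$b$ of main nodes, $C$ does not distinguish $(b(0),b(1))$. In particular, $\OOO_T$ is not $\alpha$-separated.
\end{corollary}

\begin{proof}
Otherwise, there are a main node~$s$ and $e\in\{0,1\}$ such that $(s,e)$ forces~$C$ and $(s,1-e)$ forces the complement of~$C$. Since $(s,1-e)$ has the claim $\seq{(s,e)}$, this contradicts Proposition~\ref{prop:claims}, with $C_\nu=C$ for all~$\nu$.
\end{proof}

\section{The dichotomy} \label{sec:dichotomy}

\begin{theorem} \label{thm:general}
For any reflexive structure $(X,R,N)$, exactly one of the following holds:
\begin{equivalent}
\item $(X,R,N)$ is $\alpha$-separated.
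\item For some well-founded tree~$T$, there is a continuous homomorphism from $\OOO_T$ to $(X,R,N)$.
\end{equivalent}
\end{theorem}

Theorem~\ref{thm:main} is the case $k=1$, $R=E$, $N=X^2\setminus E$.

\begin{remark}
Theorem~\ref{thm:general} also determines when there is an $R$-closed $\bPi^0_\alpha$ set that contains an analytic set~$A$ and is disjoint from an analytic set~$A'$. Add two isolated points $a,a'$ to~$X$, and let $N=\{(a,a')\}$. Add to~$R$ all constant tuples, the tuples $(x,a,\dots,a)$ for $x\in A$, the tuples $(a',y,\dots,y)$ for $y\in A'$, and the tuple $(a,a',\dots,a')$. Such a set exists if and only if the new structure is $\alpha$-separated. With $k=2$, this covers separation by a $\bPi^0_\alpha$ subgroup of a Polish group, by a $\bPi^0_\alpha$ ideal on~$\w$, and by a convex $\bPi^0_\alpha$ subset of a separable Banach space.
\end{remark}

By Corollary~\ref{cor:ergodic}, (1) and (2) cannot both hold. We show that one of them does. Fix a complete metric on~$X$ and a countable dense set of points. A \emph{ball} is an open ball of positive rational radius centred at one of these points. A ball is \emph{formally included} in another if the sum of its radius and the distance between their centres is less than the radius of the other. Fix closed sets $F_R\subseteq X^{k+1}\times\w^\w$ and $F_N\subseteq X^2\times\w^\w$ that project onto $R$ and~$N$. For a node~$t$, we let $F_t=F_N$ if $t$ is a main node, and $F_t=F_R$ otherwise.

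\subsection{Schemes}

\begin{definition} \label{def:scheme}
A \emph{$T$-scheme} assigns a ball $B(p)$ to each $T$-port~$p$, and a string $w(t)\in\w^{<\w}$ to each $T$-node~$t$, so that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If $p$ has $n$ ancestors then the radius of $B(p)$ is at most $2^{-n}$; and if $q$ is the predecessor of~$p$, then $B(p)$ is formally included in $B(q)$.
\item If $u$ is a child of~$s$, then $w(u)$ properly extends $w(s)$.
\item $F_t$ meets $\prod_i B(t,i)\times\{v\in\w^\w: w(t)\subset v\}$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:scheme}
If there is a $T$-scheme, then there is a continuous homomorphism from $\OOO_T$ to $(X,R,N)$.
\end{lemma}

\begin{proof}
For $x=(p_n)\in\XXX_T$, let $f(x)$ be the unique point of $\bigcap_nB(p_n)$. By (S1), $f$ is well-defined and continuous. Let $b=(t_n)$ be a run, and let $v=\bigcup_nw(t_n)$. The boxes in (S3) for the nodes~$t_n$ shrink to the point $(f(b(0)),f(b(1)),\dots,v)$. Each of them meets the closed set $F_{t_0}$, so this point lies in~$F_{t_0}$.
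\end{proof}

\subsection{Hulls}

We define sets of codes in the ground model~$V$. Let $\PPP_0$ be the set of names (centre and radius) of balls. For $1\le\gamma\le\alpha$, let
\[
\PPP_\gamma=\Big\{(\gamma,c) : c\subseteq\bigcup_{\delta<\gamma}\PPP_\delta\Big\}.
\]
Note that $c$ need not be countable. Let $\kappa$ be the cardinality of $\bigcup_{\gamma\le\alpha}\PPP_\gamma$, and let $G$ be generic over~$V$ for the collapse $\mathrm{Col}(\w,\kappa)$.

\emph{Until further notice we work in $V[G]$.} The sets $\PPP_\gamma$ keep their meaning from~$V$, and are now countable. The space~$X$ is reinterpreted as the completion of the old one, $F_R$ and~$F_N$ as the closures of the old sets, and $R$ and~$N$ as their projections. By Shoenfield's absoluteness theorem, $R$ still contains all constant tuples.

For $d\in\PPP_0$, we let $\|d\|$ be the ball named by~$d$. For $(\gamma,c)\in\PPP_\gamma$, we let
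\[
\|(\gamma,c)\|=X\setminus\bigcup_{d\in c}\|d\|.
\]
We let $\CCC_\gamma=\{\|d\| : d\in\PPP_\gamma\}$. Thus $\CCC_0$ is the set of balls, and for $\gamma\ge1$, $\CCC_\gamma$ is a countable family of $\bPi^0_\gamma$ sets.

Fix a parameter in~$V$ that lists all the ground-model objects chosen so far, together with a well-ordering of $\bigcup_{\gamma\le\alpha}\PPP_\gamma$. We call a set \emph{definable} if it is ordinal definable in $V[G]$ from this parameter. Each member of each $\CCC_\gamma$ is definable. Since the collapse is homogeneous, every definable subset of~$V$ belongs to~$V$.

\begin{definition}
For $S\subseteq X$ and $1\le\gamma\le\alpha$, we let
\[
\hull_\gamma(S)=X\setminus\bigcup\Big\{A\in\bigcup_{\delta<\gamma}\CCC_\delta : A\cap S=\emptyset\Big\}.
\]
\end{definition}

\begin{lemma} \label{lem:hull}
Let $S\subseteq X$ be definable, and let $1\le\gamma\le\alpha$.
\begin{sublemma}
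\item $\hull_\gamma(S)$ is the smallest member of $\CCC_\gamma$ that contains~$S$. It is contained in the closure of~$S$.
\item If $\delta<\gamma$ and $A\in\CCC_\delta$ meets $\hull_\gamma(S)$, then $A$ meets~$S$.
\end{sublemma}
\end{lemma}

\begin{proof}
The set~$c$ of all $d\in\bigcup_{\delta<\gamma}\PPP_\delta$ with $\|d\|\cap S=\emptyset$ is definable, so it is in~$V$, and $\hull_\gamma(S)=\|(\gamma,c)\|\in \CCC_\gamma$. If $S\subseteq\|(\gamma,c')\|$ then $c'\subseteq c$, which gives minimality. The rest is immediate from the definition.
\end{proof}

For a definable $U\subseteq X$, we define by recursion on the ordinal~$\nu$,
\[
D_\nu(U)=\hull_\alpha\Big(R\Big[U\cup\bigcup_{\mu<\nu}D_\mu(U)\Big]\Big).
\]

\begin{lemma} \label{lem:fixed_point}
The sets $D_\nu(U)$ belong to $\CCC_\alpha$, contain~$U$, and increase with~$\nu$. For some~$\nu$, $D_\nu(U)$ is $R$-closed.
\end{lemma}

\begin{proof}
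The set whose hull is taken is definable, increases with~$\nu$, and contains~$U$ by reflexivity. This gives the first statement. Since $\CCC_\alpha$ is countable, $D_\nu(U)=D_{\nu+1}(U)$ for some~$\nu$. Then $R[D_\nu(U)]\subseteq D_{\nu+1}(U)=D_\nu(U)$.
\end{proof}

Let $N_\infty$ be the set of pairs in~$N$ that are not distinguished by any $R$-closed member of~$\CCC_\alpha$. This set is definable. If it is empty, then $(X,R,N)$ is $\alpha$-separated in $V[G]$.

\subsection{Building a scheme}

\begin{proposition} \label{prop:construction}
If $N_\infty\ne\emptyset$, then in $V[G]$ there are a well-founded tree~$T$ and a $T$-scheme.
\end{proposition}

\subsubsection*{Construction}

By recursion on terms, we declare some nodes to be \emph{realised}. For each realised node~$t$ we define a nonempty definable set $K(t)\subseteq F_t$, a string $w(t)$, and balls $B(t,i)$. For each claim~$\tau$ on a port of~$t$ we define an ordinal $\nu(\tau)$. This is done when $\tau$ first appears: the claim $\seq{(s,e)}$ first appears at~$s$, and the claim $\tau\conc u$ at~$u$.

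The node $\circ$ is realised. Any other node is realised if all the nodes from which it is built are realised, except that for $\mathsf{end}(p,\tau,\delta)$ we also require that $\nu(\tau)=0$.

For a port $p=(t,i)$ of a realised node, we let $K(p)\subseteq X$ be the projection of $K(t)$ to coordinate~$i$, and we let
\[
H_0(p)=B(p),\qquad H_\delta(p)=\hull_\delta(K(p))\quad (1\le\delta\le\alpha).
\]
In addition to (S1) and (S2), we will ensure:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The closure of $K(p)$ is contained in $B(p)$, and the last entry of each element of $K(t)$ extends $w(t)$.
\item If $u$ is a child of~$s$, then $K(u)\subseteq K(s)$. If $t$ is a main node, then $K(t)$ projects into~$N_\infty$.
\item If $p$ has the tag $(q,\gamma)$, then $K(p)\subseteq H_\gamma(q)$.
\item If $p$ has a claim~$\tau$ with source~$q$, then $K(p)\subseteq D_{\nu(\tau)}(K(q))$.
\end{enumerate}
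By (i) and Lemma~\ref{lem:hull}(a), for every $\delta\le\alpha$,
\begin{equation} \label{eq:H}
H_\delta(p)\in\CCC_\delta\qquad\text{and}\qquad K(p)\subseteq H_\delta(p)\subseteq B(p).
\end{equation}
Note also that by (ii), requirements (iii) and (iv) hold automatically for inherited tags and claims.

Let $u$ be a realised node. We first define a nonempty definable set $K'\subseteq F_u$, according to the rule that produced~$u$.

\smallskip
\noindent\textit{Case }(N0). We let $K'$ be the set of elements of~$F_N$ that project into~$N_\infty$.

\smallskip
\noindent\textit{Case }(N1). If $u=\mathsf{next}(s)$, we let $K'=K(s)$.

\smallskip
\noindent\textit{Case }(N2). If $u=\mathsf{back}(p,q,\gamma,\delta)$, where $q=(s,j)$, we let
\[
K'=\{z\in K(s) : z_j\in H_\delta(p)\}.
\]
By (iii) and \eqref{eq:H}, the nonempty set $K(p)$ is contained in both $H_\delta(p)$ and $\hull_\gamma(K(q))$. By Lemma~\ref{lem:hull}(b), $H_\delta(p)$ meets $K(q)$. So $K'\ne\emptyset$.

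\smallskip
\noindent\textit{Cases }(N3)\textit{ and }(N4). Let $u$ be $\mathsf{step}(p,\tau,\delta)$ or $\mathsf{end}(p,\tau,\delta)$. Let $q$ be the source of~$\tau$, let $U=K(q)$, and let $\nu=\nu(\tau)$. By (iv), \eqref{eq:H} and Lemma~\ref{lem:hull}(b), $H_\delta(p)$ meets $R[U\cup\bigcup_{\mu<\nu}D_\mu(U)]$.
\begin{itemize}
\item If $\nu=0$, we let $\mu=0$ and $S=U$.
\item If $\nu>0$, then as $k$ is finite and the sets $D_\mu(U)$ increase and contain~$U$, we can choose $\mu<\nu$ such that $H_\delta(p)$ meets $R[D_\mu(U)]$. We let $S=D_\mu(U)$.
\end{itemize}
Either way, $S\subseteq D_\mu(U)$, and the set
\[
K'=\{z\in F_R : z_0\in H_\delta(p)\text{ and } z_1,\dots,z_k\in S\}
\]
is nonempty. In case (N3) we let $\nu(\tau\conc u)=\mu$. In case (N4) we have $\nu=0$, so $S=K(q)\subseteq H_\alpha(q)\subseteq B(q)$.

\smallskip

In all cases, any nonempty subset of~$K'$ satisfies (ii), and satisfies (iii) and (iv) for the tags and claims introduced by the rule. Further, if $(u,i)$ has a predecessor~$r$, then $z_i\in B(r)$ for all $z\in K'$.

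Pick some $z\in K'$. Choose balls $B(u,i)$ satisfying (S1), such that $z_i$ lies in the concentric ball of half the radius. Choose an initial segment $w(u)$ of the last entry of~$z$ that satisfies (S2). Let $K(u)$ be the set of elements of~$K'$ whose coordinates lie in these half-size balls and whose last entry extends $w(u)$. This set is definable and contains~$z$, and (i) holds.

Finally, if $u$ is a main node, we have to deal with the new claims $\seq{(u,e)}$, for $e\in\{0,1\}$. By Lemma~\ref{lem:fixed_point}, choose $\nu=\nu(\seq{(u,e)})$ such that $D_\nu(K(u,e))$ is $R$-closed. This member of $\CCC_\alpha$ contains $K(u,e)$, and distinguishes no pair in~$N_\infty$. By (ii), it contains $K(u,1-e)$, as (iv) requires.

\subsubsection*{Verification}

Let $T$ consist of the empty sequence and all claims~$\tau$ for which $\nu(\tau)$ is defined and positive. If $\tau$ is a claim and $\nu(\tau\conc u)>0$, then $\nu(\tau)>\nu(\tau\conc u)$. Hence $T$ is a well-founded tree. If $\tau$ is a claim on a port of a realised node and $\tau\notin T$, then $\nu(\tau)=0$. So by induction on terms, every $T$-node is realised. Since each $K(t)$ is a nonempty subset of~$F_t$, (i) implies (S3). Thus $B$ and~$w$ give a $T$-scheme. This proves Proposition~\ref{prop:construction}.

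\subsection{Returning to the ground model}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have shown that one of the following holds in $V[G]$:
\begin{itemize}
\item $(X,R,N)$ is $\alpha$-separated; or
\item there are a well-founded tree~$T$ and a $T$-scheme.
\end{itemize}
Both statements are $\Sigma^1_2$ in a real parameter from~$V$. The first asserts that there is a sequence of ordinary $\bPi^0_\alpha$ codes, and being such a code, being $R$-closed, and distinguishing all pairs in~$N$ are $\Pi^1_1$ conditions. In the second, well-foundedness is $\Pi^1_1$, and (S1)--(S3) are arithmetic in a code for the metric and the sets of basic boxes that meet $F_R$ and~$F_N$. By Shoenfield's theorem, one of the two statements holds in~$V$. We now apply Lemma~\ref{lem:scheme} in~$V$.
\end{proof}

The proof shows that both alternatives are $\Sigma^1_2$, uniformly in codes for the structure. So being $\alpha$-separated is a $\bDelta^1_2$ property of such codes.

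\subsection{Orbit equivalence relations}

Let $T_1$ be the tree of sequences of length at most~$1$. The following implies Theorem~\ref{thm:basis}(a).

\begin{proposition}
Let $k=1$, and let $R$ be the orbit equivalence relation of a continuous action of a Polish group~$\Gamma$ on~$X$. Then Theorem~\ref{thm:general} holds with $T=T_1$.
\end{proposition}

\begin{proof}
We add the action and a countable base of~$\Gamma$ to our parameter, and work in $V[G]$. By Shoenfield's theorem, $R$ is still the orbit equivalence relation of the reinterpreted action. For nonempty open $O\subseteq\Gamma$, let $A^{*O}$ (respectively $A^{\triangle O}$) be the set of~$x$ such that $gx\in A$ for comeagre (respectively nonmeagre) many $g\in O$.

We show, by induction on $\gamma\ge1$, that if $A\in\CCC_\gamma$ and $O$ is basic open or all of~$\Gamma$, then $A^{*O}\in\CCC_\gamma$. If $A=\|(\gamma,c)\|$, the complement of $A^{*O}$ is $\bigcup_{d\in c}\|d\|^{\triangle O}$. If $d\in\PPP_0$, then $\|d\|^{\triangle O}$ is open, so is a union of balls. If $d\in\PPP_\delta$ and $\delta\ge1$, it is the union of the sets $\|d\|^{*O'}$ for nonempty basic open $O'\subseteq O$, and these are in~$\CCC_\delta$. Hence $A^{*O}$ is its own $\gamma$-hull. As it is definable, it belongs to~$\CCC_\gamma$.

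Now let $U$ be definable, and let $D=D_0(U)$. The set $D^{*\Gamma}\in\CCC_\alpha$ is invariant and contains the invariant set $R[U]$. By the minimality of hulls it contains~$D$, and hence $R[D]$. Also $D^{*\Gamma}\subseteq R[D]$. So $D_1(U)=D^{*\Gamma}$ is $R$-closed.

In the construction we may therefore always take $\nu(\seq{(u,e)})=1$. Then $T\subseteq T_1$, so a $T$-scheme restricts to a $T_1$-scheme. The existence of a $T_1$-scheme is absolute to~$V$.
\end{proof}

\section{The size of a basis} \label{sec:basis}

\subsection{An upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:basis}\textup{(b)}]
If $T\subseteq T'$, then $\OOO_{T'}$ maps into $\OOO_T$. So it suffices to find $\mathfrak d$ many well-founded trees such that every well-founded tree is contained in one of them.

For each countable ordinal~$\beta$, fix an injection $n_\beta\colon\beta\to\w$. For $g\colon\w^{<\w}\to\w$, let $T_{\beta,g}$ be the tree of all~$\tau$ for which there are ordinals $\beta>\nu_0>\dots>\nu_{|\tau|}$ with $n_\beta(\nu_i)\le g(\tau\restriction i)$ for all $i\le|\tau|$. By K\"onig's lemma, an infinite branch of $T_{\beta,g}$ would give an infinite descending sequence of ordinals, so $T_{\beta,g}$ is well-founded. If $\rk(T)<\beta$ and $g(\tau)\ge n_\beta(\rk(\tau))$ for all $\tau\in T$, then $T\subseteq T_{\beta,g}$. Now let $g$ range over a set of size~$\mathfrak d$ that is cofinal for pointwise domination, and recall that $\aleph_1\le\mathfrak d$.
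\end{proof}

\subsection{Equivalence relations defined by rules}

From now on $k=1$. We describe a way to build smooth equivalence relations whose invariant $\bPi^0_\alpha$ sets are closed under prescribed rules.

\begin{lemma} \label{lem:Q}
There are a Polish space~$Q$ and a map $\iota\colon Q\to\w+1$ such that:
\begin{sublemma}
\item for each $n<\w$, $\iota^{-1}\{n\}$ is $\bDelta^0_\alpha$; and
\item if $I\subseteq\w$ is infinite, then every $\bPi^0_\alpha$ set containing $\iota^{-1}[I]$ meets $\iota^{-1}\{\w\}$.
\end{sublemma}
\end{lemma}

\begin{proof}
If $\alpha=1$, take $Q=\w+1$ with the order topology, and the identity map. Otherwise, fix a non-decreasing sequence of nonzero ordinals $(\delta_n)$ with $\sup_n(\delta_n+1)=\alpha$, and $\bPi^0_{\delta_n}$-complete sets $A_n\subseteq2^\w$. Let $Q=(2^\w)^\w$. Let $\iota(q)$ be the least~$n$ with $q_n\in A_n$, or $\w$ if there is none. Then (a) is clear.

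For (b), let $S\subseteq 2^\w$ be $\bSigma^0_\alpha$ and not $\bPi^0_\alpha$. Write $S=\bigcup_nS_n$, where $S_n$ is $\bPi^0_{\delta_n}$, and is empty for $n\notin I$. Continuous reductions of the sets $S_n$ to the sets~$A_n$ combine to give a continuous map that sends $S$ into $\iota^{-1}[I]$, and its complement into $\iota^{-1}\{\w\}$. So a counterexample to (b) would show that $S$ is $\bPi^0_\alpha$.
\end{proof}

\begin{definition}
A \emph{system of rules} consists of Polish spaces $Y$ and~$Z$, and continuous maps $h_n\colon Z\to Y$ for $n\le\w$. We call each $z\in Z$ a \emph{rule}, with \emph{inputs} $h_n(z)$ for $n<\w$, and \emph{output} $h_\w(z)$. For $S\subseteq Y$ we let
\[
S^+=S\cup\{h_\w(z) : h_n(z)\in S\text{ for infinitely many }n<\w\}.
\]
Let $X$ be the disjoint sum of $Y$ and $Z\times Q$. Define $\vphi\colon X\to Y$ by $\vphi(y)=y$ and $\vphi(z,q)=h_{\iota(q)}(z)$. The \emph{associated equivalence relation}~$E$ on~$X$ is defined by $\vphi(x)=\vphi(x')$.
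\end{definition}

Since $\vphi$ is Borel, $E$ is Borel and smooth. Its invariant sets are the sets $\vphi^{-1}[S]$. We call $S\subseteq Y$ \emph{simple} if it is $\bSigma^0_\gamma$ for some $\gamma<\alpha$, or if $Y$ and~$Z$ are both discrete.

\begin{lemma} \label{lem:rules}
Let $S\subseteq Y$.
\begin{sublemma}
\item If $\vphi^{-1}[S]$ is $\bPi^0_\alpha$, then $S$ is Borel and $S^+=S$.
\item If $S$ is simple, then there is a $\bPi^0_\alpha$ set $\hat S$ with $\vphi^{-1}[S]\subseteq\hat S\subseteq\vphi^{-1}[S^+]$.
\end{sublemma}
\end{lemma}

\begin{proof}
For (a), note that $S=Y\cap\vphi^{-1}[S]$, and apply Lemma~\ref{lem:Q}(b) to the sections of $\vphi^{-1}[S]$ over the rules.

For (b), let $\hat S$ be obtained from $\vphi^{-1}[S]$ by adding all $(z,q)$ such that $\iota(q)=\w$ and infinitely many inputs of~$z$ are in~$S$. The complement of $\hat S$ is the union of $Y\setminus S$ and, for $m<\w$, the sets
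\[
\{(z,q) : \iota(q)=m \text{ and } h_m(z)\notin S\}
\]
and
\[
\{(z,q) : \iota(q)\ge m\text{, and } h_n(z)\notin S \text{ whenever } m\le n\le\w\}.
\]
As $S$ is simple, all of these sets are $\bSigma^0_\alpha$.
\end{proof}

The next lemma says that $\OOO_T$ only detects about $\rk(T)$ many applications of the rules.

\begin{lemma} \label{lem:bounding}
Let $f$ be a continuous homomorphism from $\OOO_T$ to~$E$, and let $\psi=\vphi\circ f$. Let $S_\nu$, for $\nu\le\rk(T)+2$, be an increasing sequence of simple sets with $S_\nu^+\subseteq S_{\nu+1}$ for $\nu\le\rk(T)+1$. If $s$ is a main $T$-node and $(s,e)\force\psi^{-1}[S_0]$, then $(s,1-e)\force\psi^{-1}[S_{\rk(T)+2}]$.
\end{lemma}

\begin{proof}
Let $C_\nu=f^{-1}[\hat S_\nu]$. Since $\psi$ agrees on the two points of any pair in~$R_T$, for $\mu<\nu$ we have
\[
R_T[C_\mu]\subseteq\psi^{-1}[S_\mu^+]\subseteq\psi^{-1}[S_\nu]\subseteq C_\nu.
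\]
By Proposition~\ref{prop:claims}, applied to the claim $\tau=\seq{(s,e)}$, the port $(s,1-e)$ forces $C_{\rk(\tau)+1}$. This set is contained in $\psi^{-1}[S_{\rk(T)+2}]$.
\end{proof}

\subsection{No countable basis}

The following is Theorem~\ref{thm:basis}(c).

\begin{proposition} \label{prop:no_countable_basis}
Let $\mathcal B$ be a countable family of structures, none of which is $\alpha$-separated. There is a Borel equivalence relation~$E$ with countably many classes that is not $\alpha$-separated, and to which no structure in~$\mathcal B$ has a continuous homomorphism.
\end{proposition}

\begin{proof}
Making a structure reflexive changes neither its closed sets nor its homomorphisms to equivalence relations. So by Theorem~\ref{thm:general}, we may assume that each member of~$\mathcal B$ has the form~$\OOO_T$. Let $\beta$ be a countable ordinal that is closed under addition and exceeds $\rk(T)+2$ for all these trees~$T$.

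Let $Y=\beta+1$, with the discrete topology. We take a countable discrete set of rules. For each nonzero $\zeta\le\beta$ there is one rule with output~$\zeta$, whose inputs form a non-decreasing sequence of smaller ordinals that is cofinal in~$\zeta$. (If $\zeta$ is a successor, all inputs are $\zeta-1$.) There is one more rule, with all inputs~$\beta$ and output~$0$. Let $E$ be the associated equivalence relation.

If $S^+=S$ and $\xi\in S$, then by induction $S$ contains $[\xi,\beta]$. It therefore contains~$0$, and so all of~$Y$. By Lemma~\ref{lem:rules}(a), $E$ has no nontrivial invariant $\bPi^0_\alpha$ sets, and so is not $\alpha$-separated.

Suppose that $f$ is a continuous homomorphism from some $\OOO_T\in\mathcal B$ to~$E$, and let $\psi=\vphi\circ f$. By the Baire category theorem, there are a main node~$s$ and $\xi<\eta\le\beta$ such that one port of~$s$ forces $\psi^{-1}\{\xi\}$ and the other forces $\psi^{-1}\{\eta\}$. For $\nu\le\rk(T)+2$, let $S_\nu=[\eta,\eta+\nu]$ if $\eta<\beta$, and let $S_\nu=[0,\xi+\nu]$ if $\eta=\beta$. None of these sets contains~$\beta$, so $S_\nu^+\subseteq S_{\nu+1}$. The set $S_0$ contains one of $\xi$ and~$\eta$, and $S_{\rk(T)+2}$ omits the other. This contradicts Lemma~\ref{lem:bounding}.
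\end{proof}

\section{The need for power sets} \label{sec:strength}

We recall Friedman's theorem; see \cite{Stanley} for an exposition.

\begin{theorem}[Friedman, \cite{Friedman}] \label{thm:Friedman}
Let $\approx$ be a Borel equivalence relation on~$2^\w$. Let $F\colon(2^\w)^\w\to2^\w$ be a Borel function such that $F(x)\approx F(x')$ whenever the sequences $x$ and~$x'$ meet the same $\approx$-classes. Then there are $x$ and~$n$ such that $F(x)\approx x_n$.
\end{theorem}

In the same paper, Friedman shows that this theorem requires uncountably many iterations of the power set operation, and in particular that it is not provable in Zermelo set theory with choice.

We now prove Theorem~\ref{thm:strength}. We suppose that $\approx$ and~$F$ form a counterexample to Theorem~\ref{thm:Friedman}, and we build a smooth equivalence relation for which both alternatives of Theorem~\ref{thm:main} fail. We use Section~\ref{sec:obstructions} and Lemmas \ref{lem:Q}, \ref{lem:rules} and~\ref{lem:bounding}, but not Section~\ref{sec:dichotomy}. Beyond these we only need recursion along countable well-orderings, change of topology, the boundedness theorem, and the Baire property of analytic sets. All of this is available in second-order arithmetic with countable choice, where countable ordinals are represented by well-orderings of subsets of~$\w$.

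\subsection{Chains}

Suppose that $\approx$ is $\bPi^0_\gamma$, and let $\alpha=\gamma+4$. Let $a_0=0^\w$. For countable $\xi>0$, let $a_\xi$ be the value of~$F$ on an enumeration of $\{a_\eta:\eta<\xi\}$. By our assumptions on~$F$, the $\approx$-class of $a_\xi$ does not depend on the enumerations chosen, and these classes are pairwise distinct.

A \emph{chain}~$y$ consists of a linear ordering $<_y$ of~$\w$ with least element~$0$, and reals $y_m$ for $m<\w$, such that:
\begin{itemize}
\item $y_0=a_0$; and
\item for $m\ne0$, $y_m\approx F(x)$, where $x_l=y_l$ if $l<_ym$, and $x_l=y_0$ otherwise.
\end{itemize}
The chains form a Borel set~$Y_0$, and we give it a Polish topology finer than the natural one. Every infinite countable ordinal is the order type of a chain. By induction, if the $<_y$-predecessors of~$m$ are well-ordered in type~$\xi$, then $y_m\approx a_\xi$.

Let $Y=Y_0\times(\w\cup\{\top\})$, where the second factor is discrete. We extend each ordering $<_y$ by making $\top$ the greatest element. For a countable ordinal~$\beta$, let $W_\beta$ be the set of $(y,m)\in Y_0\times\w$ such that the $<_y$-predecessors of~$m$ are well-ordered in type less than~$\beta$. Let $W$ be the union of all the sets~$W_\beta$; it is co-analytic. The point of using chains is that the Borel class of $W_\beta$ does not grow with~$\beta$.

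\begin{lemma} \label{lem:W}
Each $W_\beta$ is $\bPi^0_{\gamma+2}$.
\end{lemma}

\begin{proof}
We claim that for $m<\w$, $(y,m)\in W_\beta$ if and only if:
\begin{itemize}
\item for every $l\le_ym$ there is some $\xi<\beta$ with $y_l\approx a_\xi$; and
\item there are no $l<_yl'\le_ym$ and $\xi'\le\xi<\beta$ with $y_l\approx a_\xi$ and $y_{l'}\approx a_{\xi'}$.
\end{itemize}
These conditions are necessary, since the reals $a_\xi$ are pairwise inequivalent. They are sufficient, since they give a strictly increasing map from $\{l:l\le_ym\}$ into~$\beta$. Both are $\bPi^0_{\gamma+2}$.
\end{proof}

We take three kinds of rules.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each chain~$y$ and nonzero $m<\w$, there is a rule with output $(y,m)$. Its $n$th input is $(y,m_n)$, where $m_n$ is the $<_y$-greatest element of $\{l\le n: l<_ym\}$.
\item For each chain~$y$ and strictly $<_y$-decreasing sequence $d\in\w^\w$, there is a rule with all inputs $(y,d_0)$ and output $(y,\top)$.
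\item For each chain~$y$, there is a rule with all inputs $(y,\top)$ and output $(y,0)$.
\end{enumerate}
These rules form a Polish space, on which the inputs and outputs are continuous. Let $E$ be the associated smooth equivalence relation on the space~$X$.

In (i), the sequence $(m_n)$ is $<_y$-non-decreasing and cofinal among the predecessors of~$m$. The inputs of the rules in (ii) and (iii) are not in~$W$. It follows that
\begin{equation} \label{eq:Wplus}
W_\beta^+\subseteq W_{\beta+1}.
\end{equation}

\subsection{Failure of both alternatives}

\begin{lemma} \label{lem:not_separated}
$E$ is not $\alpha$-separated.
\end{lemma}

\begin{proof}
Suppose that the $\bPi^0_\alpha$ sets $\vphi^{-1}[S_j]$, for $j<\w$, form a separating family. By Lemma~\ref{lem:rules}(a), each $S_j$ is Borel and $S_j^+=S_j$. We claim that a chain~$y$ is well-ordered if and only if some $S_j$ contains $\{y\}\times\w$ and omits $(y,\top)$.

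Suppose that $y$ is well-ordered. Some $S_j$ distinguishes $(y,0)$ from $(y,\top)$. By rule (iii), it contains the former and omits the latter. By the rules in (i) and induction along~$<_y$, it contains $\{y\}\times\w$. Conversely, if $y$ is not well-ordered and $S_j$ contains $\{y\}\times\w$, then it contains $(y,\top)$, by a rule in (ii).

Hence the set of well-ordered chains is Borel. Since their order types are unbounded, this contradicts the boundedness theorem.
\end{proof}

\begin{lemma} \label{lem:no_homomorphism}
There is no continuous homomorphism from any $\OOO_T$ to~$E$.
\end{lemma}

\begin{proof}
Suppose that $f$ is such a homomorphism, and let $\psi=\vphi\circ f$. The composition of $\vphi$ with the projection to~$Y_0$ is continuous and $E$-invariant. We apply Corollary~\ref{cor:ergodic} to the preimages of the complements of the basic open subsets of~$Y_0$. It shows that for comeagre many runs~$b$ of main nodes, $\psi(b(0))$ and $\psi(b(1))$ have the same first coordinate, which we call $y(b)$. As $f$ sends $N_T$ to inequivalent pairs, their second coordinates then differ.

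By the Baire property of analytic sets, we can find a main node~$s$, a dense $G_\delta$ set $M$ of runs through~$s$, some $e\in\{0,1\}$, and $m,m'\in\w\cup\{\top\}$, such that for all $b\in M$,
\[
\psi(b(e))=(y(b),m),\qquad \psi(b(1-e))=(y(b),m'),\qquad m'<_{y(b)}m,
\]
and such that membership in~$W$ of each of these two points does not depend on $b\in M$. By the boundedness theorem, there is a countable $\beta\ge1$ such that those of the points that are in~$W$ are in~$W_\beta$, for all $b\in M$.

Let $U=\{(y,l)\in Y: l\ge_ym\}$, which is clopen. We define sets $S_\nu$ according to three cases.
\begin{itemize}
\item If both points are in~$W$, let $S_\nu=U\cap W_{\beta+\nu}$.
\item If only the lower point is in~$W$, let $S_\nu=W_{\beta+\nu}$.
\item If neither point is in~$W$, let $S_\nu=U\cup W_{\beta+\nu}$.
\end{itemize}
Since $W$ is closed downwards in each chain, there are no other cases.

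By Lemma~\ref{lem:W}, the sets $S_\nu$ are $\bSigma^0_{\gamma+3}$, and so are simple. They increase with~$\nu$. We check that $S_\nu^+\subseteq S_{\nu+1}$. For the rules in (i), this follows from \eqref{eq:Wplus} and the fact that the output lies above the inputs. The rules in (ii) and (iii) can have inputs in $S_\nu$ only in the third case, and then their outputs $(y,\top)\in U$ and $(y,0)\in W_1$ are in~$S_0$.

In the first and third cases, for all $b\in M$, the upper point is in~$S_0$ and the lower point is in no~$S_\nu$. In the second case, the lower point is in~$S_0$ and the upper point is in no~$S_\nu$. Each case contradicts Lemma~\ref{lem:bounding}.
\end{proof}

Lemmas \ref{lem:not_separated} and~\ref{lem:no_homomorphism} show that Theorem~\ref{thm:main} fails for $\alpha$ and~$E$. This completes the proof of Theorem~\ref{thm:strength}.

\section{Questions} \label{sec:questions}

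Theorem~\ref{thm:main} determines the Baire class of the best reduction of~$E$ to equality on~$2^\w$ to within one level. The exact class is governed by separating families of $\bDelta^0_\alpha$ sets. Our proof does not apply to these, because it uses the closure of the class $\bPi^0_\alpha$ under countable intersections.

\begin{question}
Is there a dichotomy like Theorem~\ref{thm:main} for separating families of $\bDelta^0_\alpha$ sets? Is the existence of such a family a $\bDelta^1_2$ property?
\end{question}

By Theorem~\ref{thm:basis}, the least number of obstructions needed lies between $\aleph_1$ and~$\mathfrak d$.

\begin{question}
What is this number? Does it depend on~$\alpha$?
\end{question}

Finally, Theorem~\ref{thm:strength} puts the dichotomy in the same range of strength as Borel determinacy, but we have not tried to match the levels.

\begin{question}
What is the strength of Theorem~\ref{thm:main} for a fixed~$\alpha$? What is the least~$\alpha$ for which it is not provable in second-order arithmetic?
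\end{question}

\begin{thebibliography}{GLTZ26}

\bibitem[Ash86]{Ash}
C.~J. Ash.
\newblock Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees.
\newblock {\em Trans. Amer. Math. Soc.}, 298:497--514, 1986.

\bibitem[DSR07]{DSR}
G.~Debs and J.~Saint~Raymond.
\newblock Borel liftings of Borel sets: some decidable and undecidable statements.
\newblock {\em Mem. Amer. Math. Soc.}, 187(876), 2007.

\bibitem[Fri81]{Friedman}
H.~Friedman.
\newblock On the necessary use of abstract set theory.
\newblock {\em Adv. Math.}, 41:209--280, 1981.

\bibitem[GLTZ26]{GLTZ}
N.~Greenberg, D.~Lecomte, D.~Turetsky, and M.~Zelen\'y.
\newblock Topology, forcing, and graph colourings.
\newblock arXiv:2604.05554, 2026.

\bibitem[HKL90]{HKL}
L.~A. Harrington, A.~S. Kechris, and A.~Louveau.
\newblock A Glimm--Effros dichotomy for Borel equivalence relations.
\newblock {\em J. Amer. Math. Soc.}, 3:903--928, 1990.

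\bibitem[Kan97]{Kanovei}
V.~Kanovei.
\newblock An Ulm-type classification theorem for equivalence relations in Solovay model.
\newblock {\em J. Symbolic Logic}, 62:1333--1351, 1997.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, 1995.

\bibitem[KST99]{KST}
A.~S. Kechris, S.~Solecki, and S.~Todor\v{c}evi\'c.
\newblock Borel chromatic numbers.
\newblock {\em Adv. Math.}, 141:1--44, 1999.

\bibitem[Lec23]{Lecomte}
D.~Lecomte.
\newblock Continuous 2-colorings and topological dynamics.
\newblock arXiv:2307.00851, 2023.

\bibitem[Lou80]{Louveau}
A.~Louveau.
\newblock A separation theorem for $\Sigma^1_1$ sets.
\newblock {\em Trans. Amer. Math. Soc.}, 260:363--378, 1980.

\bibitem[LSR87]{LSR}
A.~Louveau and J.~Saint~Raymond.
\newblock Borel classes and closed games: Wadge-type and Hurewicz-type results.
\newblock {\em Trans. Amer. Math. Soc.}, 304:431--467, 1987.

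\bibitem[LZ14]{LZ}
D.~Lecomte and M.~Zelen\'y.
\newblock Baire-class $\xi$ colorings: the first three levels.
\newblock {\em Trans. Amer. Math. Soc.}, 366:2345--2373, 2014.

\bibitem[M\'at04]{Matrai}
T.~M\'atrai.
\newblock On the closure of Baire classes under transfinite convergences.
\newblock {\em Fund. Math.}, 183:157--168, 2004.

\bibitem[Sta85]{Stanley}
L.~J. Stanley.
\newblock Borel diagonalization and abstract set theory: recent results of Harvey Friedman.
\newblock In {\em Harvey Friedman's research on the foundations of mathematics}. North-Holland, 1985.

\bibitem[Ste78]{Steel}
J.~R. Steel.
\newblock Forcing with tagged trees.
\newblock {\em Ann. Math. Logic}, 15:55--74, 1978.

\bibitem[Ste84]{Stern}
J.~Stern.
\newblock On Lusin's restricted continuum problem.
\newblock {\em Ann. of Math. (2)}, 120:7--37, 1984.

\bibitem[Vau74]{Vaught}
R.~Vaught.
\newblock Invariant sets in topology and logic.
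\newblock {\em Fund. Math.}, 82:269--294, 1974.

\end{thebibliography}

\end{document}
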